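\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Chevalley theorem for partial difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\maketitle

\begin{abstract}
Wibmer showed that almost every periodic prime ideal of an ordinary difference domain lifts to a periodic prime ideal of a given finitely generated extension domain. We prove this for any finite number of commuting endomorphisms, for domains containing the rationals. For one endomorphism the period grows by a bounded factor. We show that no such bound exists for two endomorphisms, even if the extension of quotient fields is regular.
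\end{abstract}

\section*{Introduction}

In its algebraic form, Chevalley's theorem concerns an integral domain $S$ that is finitely generated over a subring $R$. It says that all prime ideals of $R$ outside some hypersurface are contracted from $S$. We prove such a theorem for rings with several commuting endomorphisms.

Let $\s=(\s_1,\ldots,\s_m)$ be a tuple of commuting endomorphisms and put $\s^d=(\s_1^d,\ldots,\s_m^d)$. A \emph{$\s$-domain} is an integral domain on which all $\s_i$ are injective. A prime ideal $\q$ is \emph{$\s^d$-prime} if $\s_i^{-d}(\q)=\q$ for all $i$, and \emph{periodic} if this holds for some $d\geq1$. We write $r\notin_\s\q$ if no transform $\s_1^{v_1}\cdots\s_m^{v_m}(r)$ with $v_i\geq0$ lies in $\q$. Building on work of Cohn \cite{Cohn}, Wibmer settled the ordinary case.

\begin{theo}[{Wibmer \cite[Theorem 0.7]{Wibmer}}]\label{ordinary}
Suppose $m=1$, and let $S$ be a $\s$-domain that is finitely $\s$-generated over a $\s$-subring $R$. There are $0\neq r\in R$ and $l\geq1$ such that, for all $d$, each $\s^d$-prime ideal $\q$ of $R$ with $r\notin_\s\q$ is the contraction of a $\s^{ld}$-prime ideal of $S$.
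\end{theo}

Images of ordinary difference schemes were studied further by Toma\v{s}i\'c \cite{Tomasic}, and actions of finite groups were treated by Trushin \cite{Trushin}. We know of no earlier version of the theorem for general partial difference rings.

The proof of Theorem \ref{ordinary} rests on Babbitt's decomposition, the prolongation of difference kernels, and the extension of $\s$ to an algebraic closure. These tools are specific to one operator. Bentsen \cite{Bentsen} found partial difference fields with no algebraically closed difference overfield, and irreducible partial difference polynomials with no solution. Here is a simple obstruction of this kind.

\begin{ex}\label{sign}
On $\C(t,z)$ consider the commuting automorphisms $\s_1(t,z)=(t,-z)$ and $\s_2(t,z)=(z^2t,z)$. If $y^2=t$ in an overfield to which both extend, then $\s_1(y)=\pm y$ and $\s_2(y)=\pm zy$. For every choice of signs, $\s_1\s_2(y)=-\s_2\s_1(y)$. So $t$ has no square root in any $\s$-overfield.
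\end{ex}

Our main result says that passing to powers of $\s$ removes all such obstructions to lifting.

\begin{theo}[Partial difference Chevalley theorem]\label{main}
Let $m$ be arbitrary, and let $S$ be a $\s$-domain that is finitely $\s$-generated over a $\s$-subring $R\supset\Q$. There is $0\neq r\in R$ such that the following hold for all $d\geq1$.
\begin{enumerate}
\item[(i)] Each $\s^d$-prime ideal $\q$ of $R$ with $r\notin_\s\q$ is the contraction of a $\s^{ld}$-prime ideal of $S$, for some $l\geq1$.
\item[(ii)] Each $\s^d$-morphism $\psi$ from $R$ to a $\s^d$-field $k$ with $r\notin_\s\ker\psi$ extends, for some $l\geq1$, to a $\s^{ld}$-morphism from $S$ to a $\s^{ld}$-field extension of $k$.
\end{enumerate}
\end{theo}

As in Theorem \ref{ordinary}, a single $r$ serves for all periods, and there is no finiteness condition on $R$. The integer $l$ now depends on $\q$ or $\psi$. This is unavoidable for every $m\geq2$. In Example \ref{unbounded} no fixed $l$ works, although $d=1$ and the extension of quotient fields is regular. For $m=1$ such extensions allow $l=1$ \cite[Proposition 1.11]{Wibmer}. Our proof uses the hypothesis $R\supset\Q$ through derivations and tame ramification, and we do not know whether it can be dropped for $m\geq2$.

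The proof is an induction on $m$, in which the extension of quotient fields is cut into pieces of three kinds.

Algebraic pieces are treated by a construction of periodic points. It is close to the results of Kitchens and Schmidt on group shifts \cite{KS} and of Salo on unishifts \cite{Salo}.

Pieces of the second kind are reduced to $m-1$ operators. The main such reduction is modelled on the tidy subgroups of Willis \cite{Willis} and their field theoretic form due to Chatzidakis and Hrushovski \cite{CH}. It also uses the link between entropy and homoclinic points that is familiar from algebraic dynamics \cite{LS}.

For the remaining pieces we prove that almost all fibres are irreducible. The difficulty is that a fibre has infinitely many coordinates, while $r$ can exclude only finitely many degenerations up to translation. We view the field as a tower of coverings of a slab, growing in two opposite directions. A Newton polytope argument, in the spirit of Bieri and Strebel \cite{BS}, confines the divisors that ramify in both directions to the transforms of one hypersurface. Grothendieck's specialization theorem then applies.

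Section 1 contains the proof and ends with Example \ref{unbounded}. Section 2 gives two applications.

\section{Periodic primes and the Chevalley theorem}

\subsection{Notation and preliminaries}

All rings are commutative $\Q$-algebras, apart from skew group rings. Until Section \ref{final} we work with automorphisms.

Let $\La$ be a free abelian group of rank $m$. A \emph{$\La$-ring} is a ring with an action of $\La$. We write $a_v$ for the transform of an element or tuple $a$ by $v\in\La$, and $a_U=(a_u)_{u\in U}$. We put $R\{a\}=R[a_\La]$ and $K\langle a\rangle=K(a_\La)$, with a subscript if a subgroup is used instead of $\La$. ``Finitely generated'' refers to these operations with a finite tuple $a$. A prime ideal is \emph{periodic} if a subgroup of finite index fixes it. A bar denotes an algebraic closure.

Let $L=K\langle a\rangle$ and let $H\subset\La$ be a subgroup. An element $c\in L$ is \emph{$H$-algebraic} if the family $c_H$ is algebraically dependent over $K$. A minimal finite $T\subset H$ with $c_T$ dependent is a \emph{circuit} of $c$. Each member of $c_T$ is algebraic over the field generated over $K$ by the others.

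A \emph{layering} is a surjective homomorphism $\la:\La\to\Z$. We denote its kernel by $\La_0$, fix $\tau$ with $\la(\tau)=1$, and write $\tau^n$ for the automorphism given by $n\tau$. For $I\subset\Z$ put
\[L_I=K(a_v:\la(v)\in I).\]
The meaning of $L_n$, $L_{<n}$ and so on is then clear. If $\la$ is injective on a circuit of each entry of $a$, then $L$ is algebraic over $L_I$ for every sufficiently long interval $I$.

We use three classical facts about finitely many commuting endomorphisms. They apply to $\La$-rings by taking a basis of $\La$ together with its negative.
\begin{enumerate}
\item[(F1)] Every intermediate difference field of a finitely generated extension of difference fields is finitely generated \cite{Evanovich}.
\item[(F2)] In a finitely generated difference algebra over a difference field, there are finitely many reflexive prime difference ideals such that every other one contains one of them \cite[Section 2.5]{Levin}. In particular, a finitely generated $\La$-algebra over a $\La$-field has only finitely many $\La$-invariant minimal primes.
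\item[(F3)] Let $I$ be a reflexive prime difference ideal of a difference polynomial ring in finitely many variables over a difference field. There are a finite $\mathcal A\subset I$ and $h\notin I$ such that each element of $I$, multiplied by some product of transforms of $h$, lies in the difference ideal generated by $\mathcal A$ \cite[Section 2.4]{Levin}.
\end{enumerate}

\begin{lemma}\label{markov}
Let $\la$ be a layering. After replacing $a$ by $(a,\tau a,\ldots,\tau^ja)$ for a suitable $j$, the fields $L_{\leq n}$ and $L_{\geq n}$ are linearly disjoint over $L_n$ for all $n$.
\end{lemma}
\begin{proof}
Apply (F3) to the relations of $a_{\La_0}$ over $P=L_{<0}$. Choose $j$ so that $\mathcal A$ and $h$ are defined over $P_0=L_{[-j-1,-1]}$. Each element of the kernel of $P\otimes_{P_0}P_0[a_{\La_0}]\to L$ is killed by a product of transforms of $1\otimes h(a)$. These are non-zero divisors, so the kernel vanishes. For the new tuple this says that $L_{\leq n}$ and $L_{[n,n+1]}$ are linearly disjoint over $L_n$. The lemma follows by transitivity.
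\end{proof}

\subsection{Standard models}

Let $R$ be a $\La$-domain with quotient field $K$. A \emph{model} over $R$ of a finitely generated extension $L|K$ is a finitely generated $R$-$\La$-subalgebra $S$ with quotient field $L$.

For a ring homomorphism $\psi$ from $R$ to a field $k$ put $S_\psi=S\otimes_Rk$. We call $\psi$ \emph{periodic} if $k$ is given an action of a subgroup of finite index for which $\psi$ is equivariant. A statement holds for \emph{almost all} $\psi$ if there is $0\neq r\in R$ such that it holds whenever $\psi(r_v)\neq0$ for all $v\in\La$. This condition on $\psi$ is preserved by composition with elements of $\La$.

\begin{defi}
A model $S$ is \emph{standard} over $R$ if
\begin{enumerate}
\item[(S1)] every finite subset of $S$ lies in a smooth $R$-subalgebra over which $S$ is flat, and
\item[(S2)] $S_\psi\neq0$ for almost all $\psi$.
\end{enumerate}
\end{defi}

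Property (S1) passes to localizations and flat base changes. It also passes to towers, since a smooth algebra over a directed union descends to a member of the union. It has the following consequences.
\begin{enumerate}
\item[(a)] $S$ is flat over $R$, and the local rings of $S_\psi$ are domains. So each prime of $S_\psi$ contains exactly one minimal prime.
\item[(b)] Let $0\neq f\in S$. For almost all $\psi$, all $f_v$ are non-zero divisors in $S_\psi$.
\item[(c)] Let $V\supset R$ be a valuation ring such that $S\otimes_RV$ is a domain. Its local ring at a minimal prime of the special fibre is a valuation ring with the same value group as $V$.
\end{enumerate}
For (b), take a subalgebra $T\ni f$ as in (S1) and apply generic freeness to $T/fT$. For (c), the prime contracts to a minimal prime of the special fibre of each $T\otimes_RV$, and the local ring there is essentially \'etale over a Gauss valuation ring. By (b), the localizations $S\{1/f\}$ of a standard model are standard.

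\begin{prop}\label{standard}
Every model $S$ has a standard localization $S\{1/s\}$. Moreover, if $a$ is as in Lemma \ref{markov}, every standard $\La_0$-model $A$ of $L_0$ lies in a standard model of $L$ that is flat over $A$.
\end{prop}
\begin{proof}
We use induction on $m$. For $m=0$ this is generic smoothness together with the classical Chevalley theorem. Any two models have a common localization, so it suffices to prove the second assertion.

By induction there is a $\La_0$-model $B$ of $L_{[0,1]}$ that is standard over both $A$ and $\tau A$. By flatness and Lemma \ref{markov}, the rings
\[B_{i,j}=\tau^iB\otimes_{\tau^{i+1}A}\tau^{i+1}B\otimes\cdots\otimes_{\tau^jA}\tau^jB\]
embed into $L$. Their union $S$ is a model. Each $B_{i,j}$ satisfies (S1) over $R$, and $S$ is flat over it. Hence $S$ satisfies (S1) and is flat over $A$.

For almost all $\psi$ and all $n$, the ring $(\tau^nA)_\psi$ is non-zero, and each of its minimal primes lifts to a minimal prime of $(\tau^nB)_\psi$. This follows from (b) for $A$ and (S2) for $B$ over $A$. By flatness the lift contracts to a minimal prime of $(\tau^{n+1}A)_\psi$. Continuing in this way we see that all $(B_{i,j})_\psi$ are non-zero, which gives (S2).
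\end{proof}

Thus almost all primes lift. The rest of the proof is about periodicity.

\begin{defi}
A finitely generated extension $L|K$ is \emph{liftable} if, for every $R$ with quotient field $K$ and every model $S$ over $R$, the ring $S_\psi$ has a periodic prime for almost all periodic $\psi$.
\end{defi}

The ring $S_\psi$ has a periodic prime exactly when $\psi$ extends to a periodic homomorphism from $S$ to an extension of $k$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item[(i)] It suffices to check liftability on one standard model for each $R$.
\item[(ii)] If $M|K$ and $L|M$ are liftable, so is $L|K$.
\item[(iii)] An extension is liftable if it is liftable for a subgroup of finite index.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $S$ is standard, any other model lies in some $S\{1/f\}$. The minimal prime below a periodic prime of $S_\psi$ is periodic by (a), and it avoids all $f_v$ by (b).

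(ii) Write $M=K\langle b\rangle$ and let $r'\in R\{b\}$ be the element provided for $R\{b\}\subset S\{b\}$. Extend $\psi$ first to $R\{b,1/r'\}$ and then to $S\{b\}$.

(iii) A model is also a model for any subgroup of finite index.
\end{proof}

\subsection{Algebraic extensions}

For a suitable layering, the members of one layer are independent over the lower layers. The next lemma produces such layerings.

\begin{lemma}\label{direction}
Let $\delta$ be a non-increasing function from the finite subsets of $\La$ to $\mathbb N\cup\{\infty\}$, and let $\mathcal O$ be a non-empty open cone of real linear forms on $\La$. There are a layering $\la\in\mathcal O$, a translation invariant total order refining $\la$, and a finite $U\subset\{\la<0\}$, such that $\delta(U')=\delta(U)$ for every finite set $U'\supset U$ of negative elements.
\end{lemma}
\begin{proof}
Choose $\la$ and $U\subset\{\la<0\}$ with $\delta(U)$ minimal, and refine $\la$ lexicographically. Each $U'$ lies in $\{\la'<0\}$ for some rational $\la'\in\mathcal O$ close to $\la$.
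\end{proof}

\begin{lemma}\label{uniform}
Let $B=k\{b\}\neq0$ be a finitely generated algebra over a $\La$-field $k$, such that $B_U=k[b_U]$ is finite \'etale over $k$ for every finite $U$. Suppose that $B_{U\cup\{0\}}$ is free over $B_U$ of some rank $e(U)$, and that all residue field extensions of this inclusion have the same degree $d(U)$. Then $B$ has a periodic prime.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Both $e$ and $d$ are non-increasing. Apply Lemma \ref{direction} to $e+d$ and put $W=U\cup\{0\}$.

For $U'$ as in that lemma, $e(U')=e(U)$ gives $B_{U'\cup\{0\}}=B_{U'}\otimes_{B_U}B_W$. Since also $d(U')=d(U)$, primes of $B_{U'}$ and $B_W$ with the same contraction to $B_U$ have exactly one common lift.

Choose $j$ with $\la(U)\subset[-j-1,-1]$, and write $B_{[i,n]}$ for the algebra generated by the layers $i,\ldots,n$. Adding finitely many points of a layer in increasing order, and passing to the union, we obtain:
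\begin{enumerate}
\item[$(*)$] Let $n-i\geq j$ and let $\p$ be a prime of $B_{[i,n]}$. For each $v$ with $\la(v)=n+1$ choose a prime of $B_{v+W}$ over $\p\cap B_{v+U}$. Then exactly one prime of $B_{[i,n+1]}$ lifts $\p$ and all the chosen primes.
\end{enumerate}

The $\La_0$-algebra $B_{[0,j]}$ satisfies the hypotheses of the lemma. So for some $\Gamma_0$ of finite index in $\La_0$, the set $X$ of its $\Gamma_0$-invariant primes is non-empty. All its primes are minimal, so $X$ is finite by (F2).

Making the choices in $(*)$ equivariantly, we lift each $\p\in X$ to a $\Gamma_0$-invariant prime $\p^+$ of $B_{[0,j+1]}$. The self-map $\p\mapsto\tau^{-1}(\p^+\cap B_{[1,j+1]})$ of $X$ has a periodic orbit $(\p_n)_{n\in\Z}$. By $(*)$, exactly one prime of $B$ lifts all $\tau^n\p_n^+$. It is periodic by uniqueness.
\end{proof}

\begin{cor}\label{split}
Let $f$ be a non-zero polynomial in one variable over a $\La$-field $k$. For some subgroup $\Gamma$ of finite index, there is a $\Gamma$-field extension of $k$ in which all $f_v$, $v\in\La$, split.
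\end{cor}
\begin{proof}
Let $E$ be a splitting field of $f$. Apply Lemma \ref{uniform} to the tensor product over $k$ of the twists of $E$ by all $v\in\La$. The residue degrees do not depend on the prime because each factor is Galois over $k$.
\end{proof}

\begin{prop}\label{algebraic}
Finitely generated algebraic extensions are liftable.
\end{prop}
\begin{proof}
Let $S=R\{a\}$. In (F3) the element $h(a)$ is invertible in $K\{a\}$. So the relations of $a_\La$ over $K$ are generated by the transforms of a finite set $\mathcal A$. After localizing $R$, we may assume that $\mathcal A$ is defined over $R$, and that the entries of $a$ are roots of a monic polynomial $f$ over $R$ with invertible discriminant.

Call $(y_v)_{v\in\La}$ a root family if each $y_v$ is a tuple of roots of $f_v$. The root families satisfying all transforms of $\mathcal A$ form the Galois orbit $Y$ of $a_\La$.

Extend $\psi$ to a homomorphism from the integral closure of $R$ in $\ol K$ to $\ol k$. It maps the roots of $f_v$ bijectively to those of $\psi(f_v)$. The members of $\mathcal A$ take only finitely many values on root families. Hence, for almost all $\psi$, no non-zero value of any of their transforms is mapped to zero. It follows that reduction is a bijection $Y\to\operatorname{Hom}_k(S_\psi,\ol k)$.

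By Corollary \ref{split} we may assume that $k$ is a $\Gamma$-field containing all roots of all $\psi(f_v)$. For finite $U$, the subalgebra of $S_\psi$ generated by $a_U$ is then the algebra of $k$-valued functions on the projection $Y_U$ of $Y$. Since $Y$ is an orbit, each map $Y_{U'}\to Y_U$ has fibres of constant size. So Lemma \ref{uniform} applies to the $\Gamma$-algebra $S_\psi$.
\end{proof}

\subsection{Reducing the number of operators}

From here to the end of Section \ref{fibres} we assume that $m\geq2$, and that all finitely generated extensions are liftable for groups of rank $m-1$.

\begin{prop}\label{independent}
Let $L=K\langle a\rangle$. If, for some layering, the fields $L_n$, $n\in\Z$, are algebraically independent over $K$, then $L|K$ is liftable.
\end{prop}
\begin{proof}
By (F1) and Proposition \ref{algebraic} we may assume that $K$ is algebraically closed in $L$. Let $A$ be a standard model of $L_0$. Then $S=\bigotimes_n\tau^nA$ is a standard model of $L$.

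Let $\psi$ be equivariant for a subgroup of finite index containing $e\tau$, $e\geq1$. For almost all such $\psi$, the induction hypothesis gives primes of $(\tau^nA)_\psi$, $0\leq n<e$, that are periodic for $\La_0$. Transport them by powers of $\tau^e$ to all $n\in\Z$. Let $E_n$ be their residue fields and let $k_n$ be the algebraic closure of $k$ in $E_n$. Each $k_n$ is finitely generated by (F1).

Corollary \ref{split} gives a $\Gamma$-field extension $k'$ of $k$ containing a normal closure of every $k_n$. Choose $e'\geq1$ divisible by $e$ with $e'\tau\in\Gamma$. Apply Proposition \ref{algebraic} to $k\subset k_n$ and the homomorphism $k\to k'$, for $0\leq n<e'$. This gives embeddings $k_n\to k'$ that are equivariant for a subgroup of finite index in $\La_0$. Transport them by powers of $\tau^{e'}$ to all $n$.

Each $E_n\otimes_{k_n}k'$ is geometrically integral over $k'$, so the tensor product of these algebras over $k'$ is a domain. The natural map from $S$ to its quotient field is a periodic extension of $\psi$.
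\end{proof}

\begin{lemma}\label{evolution}
Let $L|K$ be finitely generated. Suppose that $L=\bigcup_n\tau^{-n}F$, where $F$ is a finitely generated $\La_0$-field over $K$ with $\tau F\subset F$. Then $L|K$ is liftable.
\end{lemma}
\begin{proof}
A given model $S$ has generators in $F$. Choose a standard model $A$ of $F$ containing them, and a localization $B=A\{1/s\}_{\La_0}$ that contains $\tau A$ and is standard over it. For almost all $\psi$, each minimal prime of $(\tau^nA)_\psi$ extends to $(\tau^nB)_\psi$ and then contracts to a minimal prime of $(\tau^{n+1}A)_\psi$.

Let $\psi$ be periodic, and let $X_n$ be the set of $\Gamma_0$-invariant minimal primes of $(\tau^nA)_\psi$. By the induction hypothesis and (a), we can choose $\Gamma_0$ of finite index in $\La_0$ with $X_0\neq\emptyset$. The sets $X_n$ are finite by (F2), and the maps $X_n\to X_{n+1}$ just described commute with a power of $\tau$. So there are $N\geq1$ and a sequence $\p_0\mapsto\p_1\mapsto\cdots$ with $\p_{n+N}=\tau^N\p_n$.

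Let $O_n$ be the local ring of $\tau^nA$ at the contraction of $\p_n$, and let $k_n$ be the residue field of $\p_n$. There are compatible inclusions $O_{n+1}\subset O_n$ and $k_{n+1}\subset k_n$. Thus $\Gamma_0$ and $\tau^N$ act on $O_0$ and on $k_0$, and $O_0\to k_0$ is equivariant. This map extends to the inversive closures, and the inversive closure of $O_0$ contains $S$.
\end{proof}

\begin{prop}\label{small}
Let $L=K\langle a\rangle$, and let $\mu_1,\ldots,\mu_m$ be linearly independent layerings. If every entry of $a$ is $\ker\mu_i$-algebraic for every $i$, then $L|K$ is liftable.
\end{prop}
\begin{proof}
For each $i$ and each entry of $a$, fix a circuit in $\ker\mu_i$. Let $\mathcal O$ consist of the combinations of the $\mu_i$ with positive coefficients that are injective on all these circuits. Apply Lemma \ref{direction} to $\delta(U)=[K(a_U,a):K(a_U)]$. The resulting value $D=\delta(U)$ is finite. Put $W=U\cup\{0\}$.

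By the choice of $U$, the field $L_{\leq n}$ is the tensor product over $L_{<n}$ of the fields
\[L_{<n}\otimes_{K(a_{v+U})}K(a_{v+W}),\qquad\la(v)=n.\]
Induction on the layers therefore gives the following gluing principle.
\begin{enumerate}
\item[$(\dagger)$] Let $(b_v)_{v\in\La}$ be a family of tuples in $\ol L$ with $b_v=a_v$ for $\la(v)<0$. Suppose that $b_{v+W}$ and $a_{v+W}$ satisfy the same relations over $K$ for every $v$. Then some $K$-automorphism of $\ol L$ maps every $a_v$ to $b_v$.
\end{enumerate}

Call a $K$-automorphism of $\ol L$ \emph{finitary} if it moves only finitely many $a_v$. Let $D'\leq D$ be the number of images of $a$ under the finitary automorphisms that fix all $a_v$ with $v<0$. We claim that $D'=D$. Put
\[\Delta_N=\{v:\la(v)\geq0,\ \mu_i(v)\leq N\text{ for all }i\},\qquad\partial=\Delta_{N+c}\setminus\Delta_N,\]
where $c$ bounds all $|\mu_i(u-u')|$ with $u,u'\in W$. The cardinality of $\Delta_N$ has order $N^m$.

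Let $\gamma$ fix $L_{<0}(a_\partial)$. By $(\dagger)$, some automorphism agrees with $\gamma$ on $a_{\Delta_N}$ and fixes all other $a_v$. Hence, if we adjoin the $a_v$, $v\in\Delta_N$, to $L_{<0}(a_\partial)$ in increasing order, each step has degree at most $D'$. If we adjoin them to $L_{<0}$, each step has degree at least $D$. So
\[D^{|\Delta_N|}\leq[L_{<0}(a_\partial):L_{<0}]\cdot D'^{\,|\Delta_N|}.\]

The set $\partial$ lies on boundedly many level sets of the $\mu_i$. The circuits show that each entry of $a_v$ has bounded degree over entries that lie on the same level set, at bounded distance and in lower layers. Following these dependencies from $\partial$ down to $\{\la<0\}$ involves $O(N^{m-1})$ points. Thus $\log[L_{<0}(a_\partial):L_{<0}]=O(N^{m-1})$, and $D'=D$.

Consequently there is $j$ with the following property. Every conjugate of $a_v$ over $L_{<\la(v)}$ is the image of $a_v$ under an automorphism fixing all $a_u$ with $u<v$ or $\la(u)>\la(v)+j$.

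Consider the compact groups $G_{<n}=\gal(\ol L|L_{<n})$ and $G_{\geq n}=\gal(\ol L|L_{\geq n})$. Let $\gamma\in G_{<n}$. Treating the points of a finite subset of layer $n$ in increasing order, we find an element of $G_{<n}\cap G_{\geq n+j+1}$ that agrees with $\gamma$ on the corresponding $a_v$. Compactness gives
\[G_{<n}\subset G_{\geq n+j+1}\,G_{<n+1}.\]
By iteration, $G_{<n}\subset G_{\geq0}\,G_{<-j}$ for all $n\leq-j$. So the orbit of $a$ under the group $\bigcup_nG_{<n}$ is finite. This means that $L$ is algebraic over the $\La$-field $M=\bigcap_nL_{<n}$.

Apply (F1) to $K\subset M\subset L_{<0}$ and the finitely generated monoid $\{\la\leq0\}$. We get $M=K(b_v:\la(v)\leq0)$ for a finite tuple $b$. As $\tau^{-1}M=M$, the tuple $b$ lies in $F=K(b_v:-i\leq\la(v)<0)$ for some $i$. Then $\tau F\subset F$ and $M=\bigcup_n\tau^{-n}F$. So $M|K$ is liftable by Lemma \ref{evolution}, and $L|M$ is liftable by Proposition \ref{algebraic}.
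\end{proof}

\subsection{Local derivations}

The space of differentials $\Omega=\Omega_{L|K}$ is a module over the skew group ring $L[\La]$. For each subgroup $H$, the ring $L[H]$ is a left and right noetherian domain. In characteristic zero, elements are algebraically dependent exactly when their differentials are linearly dependent. So $c$ is $H$-algebraic exactly when $dc$ is $L[H]$-torsion. In particular, the $H$-algebraic elements form a $\La$-subfield.

\begin{lemma}\label{torsion}
If $\Omega$ has non-zero $L[H]$-torsion, then $L$ contains an $H$-algebraic element that is transcendental over $K$.
\end{lemma}
\begin{proof}
We use a canonical base argument, as is usual in model theory. Let $P\omega=0$ with $P$ and $\omega$ non-zero. Choose a surjection $\mu:H\to\Z$ that is injective on the support of $P$, and a finite tuple $c$ with $\omega$ in the span of $dc$.

Let $F_n$ be the algebraic closure in $L$ of $K(c_v:v\in H,\ \mu(v)\leq-n)$, and let $\Omega_n$ be the $L$-span of $dF_n$. Repeated use of $P\omega=0$ shows that $\omega\in\Omega_n$ for all $n$. So $c$ has smaller transcendence degree over $F_n$ than over $K$.

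The loci of $c$ over the $F_n$ form an increasing chain of absolutely irreducible varieties, which must stabilize. The smallest field of definition of the limit lies in $\bigcap F_n$. By the previous paragraph it contains an element $t$ transcendental over $K$.

Now $dt$ lies in the $L[H]$-module $\bigcap\Omega_n$. This module is contained in $\Omega_0$, which is a noetherian module over the skew monoid ring of $\{\mu\leq0\}$. Hence it contains no copy of $L[H]$, and $dt$ is torsion.
\end{proof}

For a finitely generated $L[\La_0]$-module $M$, let $M^*$ be the space of $L$-linear forms $\eta$ such that, for each $\omega\in M$, only finitely many $\eta(\omega_v)$, $v\in\La_0$, are non-zero. Taking the coefficient of the neutral element identifies $\operatorname{Hom}_{L[\La_0]}(M,L[\La_0])$ with $M^*$. Here right modules become left modules through the anti-automorphism that fixes $L$ and inverts $\La_0$. So $M^*$ is finitely generated and torsion-free. If $M$ is torsion-free, then $M\to M^{**}$ is injective with torsion cokernel.

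\begin{defi}
A layering is \emph{pure} for $L|K$ if $\Omega$ is finitely generated and torsion-free over $L[\La_0]$. The elements of $\Theta=\Omega^*$ are then called \emph{local derivations}.
\end{defi}

Purity passes to intermediate $\La$-fields. It implies that $L$ is algebraic over a finitely generated $\La_0$-subfield.

The whole group $\La$ acts on $\Theta$ by conjugation. Fix generators $\xi^1,\ldots,\xi^q$ of $\Theta$ over $L[\La_0]$. The $\xi^i_v$ with $v$ in any one layer span $\Theta$ over $L$ and separate the elements of $\Omega$. Since $\Theta$ is noetherian over $L[\La_0]$, there are relations
\begin{align}
\sum_{u\in Q_i}p_{iu}\,\xi^i_u&=0,\label{scalar}\\
\xi^i_{\pm\tau}&=\sum_j\sum_{u\in\La_0}c^\pm_{iju}\,\xi^j_u,\label{step}
\end{align}
where the sums are finite, $\emptyset\neq Q_i\subset\La$, $p_{iu}\in L^\times$ and $c^\pm_{iju}\in L$.

\begin{prop}\label{line}
Suppose that $L|K$ has a pure layering and that all elements of $L$ are $\Z\rho$-algebraic for some $0\neq\rho\in\La$. Then $L|K$ is liftable.
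\end{prop}
\begin{proof}
We may assume that $L|K$ is not algebraic. Then $\rho\notin\La_0$, and by Lemma \ref{formal} we may assume $\La=\Z\rho\oplus\La_0$. Choose a second layering $\mu$ with $\mu(\rho)=0$. In this proof $L_I$ is formed with respect to $\mu$, and $\Omega_I$ is the $L$-span of $dL_I$.

Choose generators $a$ such that $K(a_{\Z\rho})$ is algebraic over $K(a)$ and the conclusion of Lemma \ref{markov} holds for $\mu$. Then $\Omega_I$ is spanned by the $da_v$ with $v\in\La_0$ and $\mu(v)\in I$. For large $N$, each $\xi^i_v$ with $v\in\La_0$ kills $\Omega_{\leq0}$ or $\Omega_{\geq N}$. So these two spaces intersect trivially, and the fields $L_{nN}$, $n\in\Z$, are algebraically independent over $K$. Let $M$ be their compositum.

Suppose that $\sum\omega_n=0$ with $\omega_n\in\Omega_{[nN,(n+1)N]}$. Each partial sum $\sum_{n<j}\omega_n$ lies in $\Omega_{\leq jN}\cap\Omega_{\geq jN}=\Omega_{jN}$. So every $\omega_n$ lies in the span of $dM$. It follows that the fields $ML_{[nN,(n+1)N]}$ are algebraically independent over $M$. Now apply Proposition \ref{independent} to $M|K$ and to $L|M$, for the group $\mu^{-1}(N\Z)$.
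\end{proof}

In the opposite situation, the local derivations near any line are redundant. Fix a Euclidean norm on $\La\otimes\mathbb R$.

\begin{lemma}\label{tube}
Suppose that $\la$ is pure and that no transcendental element of $L$ is $\Z\rho$-algebraic for any $\rho\neq0$. For each $\theta>0$ there is $N$ such that, for every affine line $\ell\subset\La\otimes\mathbb R$, each $\xi^i$ is an $L$-linear combination of the $\xi^j_v$ with $|v|\leq N$ and $\dist(v,\ell)>\theta$.
\end{lemma}
\begin{proof}
Otherwise there are lines $\ell_N$ for which this fails. They pass within distance $\theta$ of the origin, so a subsequence converges to a line $\ell$. The $\xi^j_v$ with $\dist(v,\ell)>\theta$ cannot span $\Theta$. Let $\eta\neq0$ be a linear form on $\Theta$ that vanishes on them.

The sets $\Sigma_j=\{v:\eta(\xi^j_v)\neq0\}$ lie in a tube around $\ell$. Their union, the \emph{support} of $\eta$, meets every layer. So $\ell$ is not parallel to $\La_0\otimes\mathbb R$, and $\eta\in\Theta^*=\Omega^{**}$.

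Suppose that $\ell$ is not parallel to a non-zero element of $\La$. Then some real linear form is constant on $\ell$ and injective on each $Q_j$. It is bounded on $\Sigma_j$. Given $v\in\Sigma_j$, translate (\ref{scalar}) so that $v$ is the point where this form is smallest. We find another point of $\Sigma_j$ where the form is larger by at least a fixed positive amount. This is impossible for a non-empty $\Sigma_j$. So $\ell$ is parallel to some $0\neq\rho\in\La$.

Some non-zero $L[\La_0]$-multiple $\omega$ of $\eta$ lies in $\Omega$. All $\omega_{n\rho}$ have their support in one wider tube around $\ell$. They are determined by their values on the finitely many $\xi^j_v$ with $v\in\La_0$ in this tube. So they are linearly dependent, which contradicts Lemma \ref{torsion}.
\end{proof}

Next we integrate local derivations to obtain free parameters.

\begin{lemma}\label{parameters}
Let $F|K$ be a finitely generated regular extension of $\La_0$-fields such that $\Omega_{F|K}$ is torsion-free over $F[\La_0]$. There are a subgroup $\Gamma_0$ of finite index, a finitely generated $\Gamma_0$-field extension $F'$ of $F$, and a $\Gamma_0$-field $K\subset K'\subset F'$ such that
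\begin{enumerate}
\item[(i)] $K'|K$ and $F'|K'$ are regular, and $K'$ and $F$ are algebraically independent over $K$;
\item[(ii)] for some finite tuple $x$, the family $x_{\Gamma_0}$ is a transcendence basis of $F'|K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F=K(a_{\La_0})$ and take finitely many generators of $\Omega_{F|K}^*$. There is a finite $X\subset\La_0$ such that each of them preserves $K(a_X)$ and kills all $a_u$ with $u\notin X$. Choose $\Gamma_0$ so that the sets $X+v$, $v\in\Gamma_0$, are disjoint. Let $\delta_1,\ldots,\delta_n$ be the transforms of the generators by representatives of $\La_0/\Gamma_0$.

Take variables $t_{j,v}$ for $1\leq j\leq n$ and $v\in\Gamma_0$. Let $\mathcal R$ be the domain of formal series over $F$ in these variables with finitely many terms in each degree. The maps
\[\phi_j=\exp\Big(\sum_{v\in\Gamma_0}t_{j,v}(\delta_j)_v\Big)\]
are automorphisms of $\mathcal R$ commuting with $\Gamma_0$. Put $F^{(j)}=\phi_1\cdots\phi_j(F)$, and let $F'$ be the compositum of $F^{(0)},\ldots,F^{(n)}$. We take $K'=F^{(0)}$ and embed $F$ into $F'$ by $\phi=\phi_1\cdots\phi_n$.

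The quotient field of $\mathcal R$ is regular over $F^{(0)}$. Let $c_1,\ldots,c_s\in F$ be algebraically independent over $K$. Since the $(\delta_j)_v$ separate differentials, the linear terms of the series $\phi(c_i)-c_i$ are linearly independent. So these series are algebraically independent over $F^{(0)}$. This proves (i).

For (ii) it suffices to find a transcendence basis of the required form for $F^{(0)}\cdots F^{(j)}$ over $F^{(0)}\cdots F^{(j-1)}$. The automorphism $(\phi_1\cdots\phi_{j-1})^{-1}$ turns this extension into $E\phi_j(F)|E$, where $E\supset F$ involves only the $t_{i,v}$ with $i<j$.

By the choice of $\Gamma_0$, each $\phi_j(a_u)$ involves at most one variable. So the extension is generated by the $\Gamma_0$-transforms of a finite tuple in $F[[t_{j,0}]]$. Rings of series in disjoint sets of variables are linearly disjoint over $F$. Hence the transforms of a transcendence basis of this tuple over $F$ form the required basis.
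\end{proof}

\subsection{Valuations and coverings}

All valuations have residue characteristic zero. So an algebraic extension is unramified exactly when the value group does not grow. Unramified extensions are stable under base change, and their residue fields are compatible with composita. Over a field with divisible value group every algebraic extension is unramified, and decomposition groups are the Galois groups of the residue extensions. A tilde denotes residues and residue fields.

Let $L|K$ be regular with a standard model $S$ over $R$. Let $V\supset R$ be a valuation ring of $\ol K$ with residue field $\kappa$. ``Almost all $V$'' refers to the map $R\to\kappa$. A valuation of $\ol L$ is \emph{generic} for $L$ over $V$ if its ring dominates $V$, contains $S$, and induces a minimal prime of $S\otimes_R\kappa$.

By (c), every minimal prime arises in this way, and the valuation ring of $L\ol K$ is the corresponding local ring of $S\otimes_RV$. By (b), for a given $f\in L^\times$ and almost all $V$, all $f_v$ are units for all generic valuations. In particular, two standard models define the same notion for almost all $V$.

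\begin{lemma}\label{generic}
Let $M$ be an intermediate $\La$-field of $L|K$. For almost all $V$, the valuations of $\ol M$ generic for $M$ are exactly the restrictions of the valuations of $\ol L$ generic for $L$.
\end{lemma}
\begin{proof}
Take standard models $A\subset S$ of $M$ and $L$ with $S$ standard over $A$. Restrictions are generic by flatness. For the converse we may treat the algebraic and the regular case separately.

If $L|M$ is algebraic, we may assume that $S$ is integral over $A$. Then primes over minimal primes are minimal.

If $L|M$ is regular, let $O$ be a generic valuation ring of $\ol M$. The domain $S\otimes_AO$ has non-zero special fibre by (S2) and (b). This fibre is flat over $S\otimes_R\kappa$. So any of its minimal primes gives, by (c), a generic extension of $O$.
\end{proof}

We need the following form of Grothendieck's specialization theorem for tame coverings, combined with Abhyankar's lemma \cite[Expos\'e XIII, \S\S2 and 5]{SGA}.
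\begin{enumerate}
\item[(F4)] Let $V\supset\Q$ be a valuation ring with algebraically closed quotient field, and let $f\in V[t]$ have invertible leading coefficient and discriminant. Every connected Galois \'etale covering of the generic fibre of $\operatorname{Spec}V[t,1/f]$ extends to a finite \'etale covering of this scheme. Its special fibre is connected, and the ramification indices at corresponding roots of $f$ agree on the two fibres.
\end{enumerate}

Let $\Phi=k(x)$ be a rational function field in any number of variables, and let $\cH$ be a set of non-zero polynomials. An algebraic extension of $\Phi$ is \emph{unramified outside $\cH$} if it is unramified over every irreducible polynomial that divides no member of $\cH$. Let $E_\cH$ be the largest such extension. By purity of the branch locus \cite[Expos\'e X, \S3]{SGA}, $E_\cH|\Phi$ is unramified at every valuation whose ring contains $k[x]$ and the inverses of the members of $\cH$.

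\begin{lemma}\label{cover}
Let $V$ be a valuation ring of the algebraically closed field $k$. Let $\cH\subset\cH'\subset V[x]$ be sets of non-constant polynomials whose reductions keep their degrees and are squarefree and pairwise coprime.
\begin{enumerate}
\item[(i)] The Gauss valuation of $\Phi$ has only one extension to $E_{\cH'}$.
\item[(ii)] If $\Phi\subset E\subset E_{\cH'}$ and $\wt E$ is unramified outside $\wt\cH$, then $E\subset E_\cH$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider a finite Galois extension $E\subset E_{\cH'}$. (For (ii), note that (i) identifies the Galois groups before and after reduction.) We may then assume that $x$ and $\cH'$ are finite. Let $f$ be the product of the members of $\cH'$.

Substitute $x=y+tz$, with new tuples of variables $y,z$ and a new variable $t$. Extend the Gauss valuation of $k(y,z,t)$ to $k^\sharp(t)$, where $k^\sharp=\ol{k(y,z)}$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, an irreducible covering of affine space remains geometrically irreducible over the generic line. So $E^\sharp=E\otimes_\Phi k^\sharp(t)$ is a field.

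The polynomial $f(y+tz)$ in $t$ satisfies the hypotheses of (F4). So the decomposition group for $E^\sharp$ is the whole Galois group. The same then holds for $E$, which proves (i).

Suppose that $E$ ramifies at a factor of $f_1\in\cH'\setminus\cH$. The generic line is transversal to this factor, so $E^\sharp$ ramifies at a root of $f_1(y+tz)$. By (F4), its residue field ramifies at a root of $\wt f_1(y+tz)$. This residue field is a base change of $\wt E$. Hence $\wt E$ ramifies at a factor of $\wt f_1$, which proves (ii).
\end{proof}

\subsection{Irreducible fibres}\label{fibres}

We call an element \emph{\'etale} over a domain if it is a root of a monic polynomial over that domain with invertible discriminant.

\begin{prop}\label{irreducible}
Let $L|K$ be regular with a pure layering $\la$. Suppose that no element of $L\setminus K$ is $\Z\rho$-algebraic for any $\rho\neq0$. Then there is a standard model $S$ over $R$ such that $S_\psi$ has exactly one minimal prime for almost all $\psi$. In particular, $L|K$ is liftable.
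\end{prop}
\begin{proof}
\emph{Step 1: Choice of data.} Choose generators $a$ of $L$ that include the elements $p_{iu}^{\pm1}$ and $c^\pm_{iju}$ from (\ref{scalar}) and (\ref{step}). Enlarge $a$ so that $L$ is algebraic over $F=L_0$ and all $\xi^i$ preserve $F$. These properties survive further enlargement, so we may also assume the conclusion of Lemma \ref{markov}. Choose $0\neq g\in R[a_{\La_0}]$ such that the entries of $a_\tau$ and $a_{-\tau}$ are \'etale over $R[a_{\La_0},1/g]$.

Let $c$ bound all $|\la(u)|$ and $|\la(u-u')|$ with $u,u'\in Q_i$. By iterating (\ref{step}), we write each $\xi^i_v$ as a combination of the $\xi^j_u$ with $u\in\La_0$. The coefficients are polynomials in the $a_{v'}$ with $\la(v')$ between $0$ and $\la(v)$. If $|\la(v)|\leq c$, only points $u$ at bounded distance from $v$ occur. So we can fix $\theta>0$ such that
\begin{equation}\label{far}
\text{if }|\la(v)|\leq c\text{ and }|v|>\theta,\text{ all }\xi^j_u\text{ that occur in }\xi^i_v\text{ kill }g.
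\end{equation}

Take $N\geq c$ from Lemma \ref{tube}. As a ball contains only finitely many lattice points, finitely many identities
\begin{equation}\label{avoid}
\xi^i=\sum_j\ \sum_{|v|\leq N,\ \dist(v,\ell)>\theta}b_{ijv}\,\xi^j_v
\end{equation}
serve for all lines $\ell$. Choose a standard model $A=R\{a,1/s\}_{\La_0}$ of $F$ that is stable under the $\xi^i$, and over which all $b_{ijv}$ and all $1/g_{n\tau}$ with $|n|\leq N$ are integral. Let $S$ be a standard model of $L$ that is flat over $A$.

Take $\Gamma_0$, $K'$, $F'$ and $x$ from Lemma \ref{parameters}. Rings associated with these fields are $\Gamma_0$-rings. Let $R'$ be a standard model of $K'$ over $R$, so that $AR'=A\otimes_RR'$. Let $A'$ be a model of $F'$ that contains $x$ and is standard over $AR'$ and over $R'$.

Each partial derivative $\partial$ with respect to the basis $x_{\Gamma_0}$ kills all but finitely many $a_u$, $u\in\La_0$. By extension of scalars, $\partial|_F$ is an $F'$-linear combination of the $\xi^i_u|_F$. Up to translation there are only finitely many $\partial$. So after localizing $A'$ we have
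\begin{equation}\label{partial}
\partial|_F\in\sum_i\sum_{u\in\La_0}A'\,\xi^i_u|_F\qquad\text{for all }\partial.
\end{equation}
Choose $0\neq h\in R'\{x\}$ such that a set of generators of $A'$ is \'etale over $R'\{x,1/h\}$, and replace $A'$ by $A'\{1/h\}$.

Let $f_1\in AR'$ be the element given by (S2) for $A'$ over $AR'$. Expand it in a $K$-basis of $K'$, and let $f\in A$ be a non-zero $K$-multiple of a non-zero coefficient. Choose $0\neq f'\in A$ such that a set of generators of $\tau(A\{1/f\}_{\La_0})$ is \'etale over $A[1/f']$. Choose a non-zero multiple $h'\in R'\{x\}$ of $h$ such that all $1/f'_u$, $u\in\La_0$, are integral over $R'\{x,1/h'\}$.

Finally, choose representatives in $R'\{x\}$ of the irreducible factors of $h'$ over $K'$, up to scalars and translation. Let $\cH'$ be the set of their $\Gamma_0$-transforms, and let $\cH\subset\cH'$ be the part coming from $h$.

\medskip
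\emph{Step 2: Reduction to a statement on valuations.} Embed $\ol L=\ol F$ into $\ol{F'}$ over $F$, and extend $\tau$ to $\ol L$. Put $\Phi=\ol{K'}(x_{\Gamma_0})$. For almost all valuation rings $V\supset R$ of $\ol K$, we can choose a valuation ring $V'$ of $\ol{K'}$ that is generic for $K'$ over $V$, and the following hold.
\begin{enumerate}
\item[(V1)] The valuations of $\ol L$ generic for the $\La_0$-field $L_n$ do not depend on $n$. We simply call them generic. All $g_v$ are units for them.
\item[(V2)] The sets $\cH\subset\cH'$ satisfy the hypotheses of Lemma \ref{cover} over $V'$. Each $\Gamma_0$-transform of $h$ is a unit of $V'$ times a product of members of $\cH$.
\item[(V3)] Every generic valuation extends to a valuation of $\ol{F'}$ that is generic for $F'$ over $V'$ and induces the Gauss valuation on $\Phi$.
\end{enumerate}

For (V1), apply Lemma \ref{generic} to $L_0\subset L_{[0,1]}\supset L_1$.

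For the other two, note that the transforms of any prescribed non-zero element of $R'$ may be assumed to be units in $V'$. Up to translation, only finitely many pairs in $\cH'$ share a variable. So (V2) amounts to the transforms of finitely many constructible conditions, all of which hold over $K'$.

For (V3), let $O$ be a generic valuation ring of $\ol F$. Both $O\otimes_VV'$ and its special fibre are domains. A valuation centred at the generic point of this fibre is generic for $FK'$ over $V'$. Now apply Lemma \ref{generic} over $K'$ to $FK'\subset F'\supset K'(x_{\Gamma_0})$.

We take the set of allowed $V$ to be stable under $\tau^{\pm1}$. \emph{From now on, $F$, $L_I$ and $L$ denote their composita with $\ol K$, and $F'$ denotes its compositum with $\ol{K'}$.} Thus $F'\subset E_\cH$.

Call a subfield of $\ol L$ \emph{inert} if, for each allowed $V$, all generic valuations agree on it. This property is preserved by $\tau^{\pm1}$. Since $S$ is flat over $A$, every minimal prime of $S\otimes_R\kappa$ is induced by a generic valuation. So it suffices to prove that $L$ is inert. Indeed, $S\otimes_R\kappa$ is then irreducible, $\kappa$ is algebraically closed, and every prime of $R$ is the centre of some $V$.

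Let $M^+$ and $M^-$ be the Galois closures over $F$ of $L_{\geq0}$ and $L_{\leq0}$. Let $C$ and $C'$ be the largest Galois extensions of $F$ contained in $M^+\cap E_\cH$ and $M^+\cap E_{\cH'}$, respectively. By (V3) and Lemma \ref{cover}(i), the fields $F\subset C\subset C'$ are inert.

\medskip
\emph{Step 3: We show that $\tau C\subset C'$.} First, $C|F$ is unramified at every valuation ring $O$ of $F$ that contains $\ol K$ and $A\{1/f\}_{\La_0}$. To see this, localize $O\otimes_{\ol K}\ol{K'}$ at the prime generated by the maximal ideal of $O$. This gives a valuation ring $O_1$ with the same value group. By the choice of $f$, all $\Gamma_0$-transforms of $f_1$ are units in $O_1$.

The domain $A'\otimes_{AR'}O_1$ therefore has non-zero special fibre. By (c), $O$ extends to a valuation ring of $F'$ that contains $A'$ and $\ol{K'}$ and has the same value group. There $E_\cH|F'$ is unramified. So $C|F$ is unramified at one extension of $O$, and hence at all of them.

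Now let $w$ be a valuation of $\ol{F'}$ over an irreducible polynomial of $\Phi$ that divides no member of $\cH'$. Its ring contains $\ol K$ and $A\{1/f'\}_{\La_0}$. By the choice of $f'$, every extension of $w|_F$ to $\ol L$ is unramified in $L_{[0,1]}|F$, and its ring contains $\tau(A\{1/f\}_{\La_0})$. By the above it is unramified in $\tau C|L_1$, and hence in $F\cdot\tau C|F$. So the Galois closure of $F\cdot\tau C$ over $F$ lies in $E_{\cH'}$.

It also lies in $M^+$. Indeed, by Lemma \ref{markov} each $L_1$-embedding of $L_{\geq1}$ extends to an $F$-embedding of $L_{\geq0}$, so $\tau M^+\subset M^+$. This completes Step 3.

\medskip
\emph{Step 4: No divisor outside $\wt\cH$ ramifies on both sides.} Fix $V$ and a generic valuation $\nu$, extended as in (V3). Let $\kappa'$ be the residue field of $V'$. Let $w$ be a valuation of the algebraic closure of $\wt\Phi$ over an irreducible polynomial $p$ that divides no member of $\wt\cH$. We claim that $w$ is unramified in $\wt M^+|\wt F$ or in $\wt M^-|\wt F$. Suppose not.

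Each $\xi^i_v$ preserves $\tau^{\la(v)}A\otimes_RV$. By (c), and because algebraic extensions are unramified for $\nu$, it preserves the valuation ring of $\nu$ on $\ol L$ and its maximal ideal. So it acts on the residue field. The partial derivatives $\partial$ act on $\wt F'$ for the same reason, and the identities (\ref{scalar}), (\ref{step}), (\ref{avoid}) and (\ref{partial}) can be reduced.

The image of $A'\otimes_{R'}\kappa'$ in $\wt F'$ is generated by elements that are \'etale over $\kappa'[x_u,1/\wt h_u:u\in\Gamma_0]$. So the ring $O'$ of $w$ in $\wt F'$ is a discrete valuation ring with uniformizer $p$, and by (a) it is a local ring of $A'\otimes_{R'}\kappa'$. It is faithfully flat over the corresponding local ring $O$ of $A\otimes_R\kappa$. Hence $O=O'\cap\wt F$.

The ring $O$ is not a field, since $w$ ramifies over $\wt F$. Let $\pi$ be a uniformizer. If $\partial$ belongs to a variable occurring in $p$, then $\partial\pi\notin\pi O'$, because the characteristic is zero. The $\xi^i_u$, $u\in\La_0$, preserve $O$. So (\ref{partial}) shows that
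\begin{equation}\label{unit}
\xi^i_u(\pi)\text{ is a unit for some $i$ and some }u\in\La_0.
\end{equation}

The valuation $w$ ramifies in the residue field of some conjugate of $L_{\geq0}$, and in that of some conjugate of $L_{\leq0}$. By Lemma \ref{markov}, a single element of $\gal(\ol L|F)$ produces both conjugates. Transporting $\nu|_{\ol L}$ and $w$ by this element changes nothing on $F$. So we may assume that $w$ ramifies in both $\wt L_{\geq0}$ and $\wt L_{\leq0}$.

The field $\wt L_I$ is generated over $\kappa$ by the $\wt a_v$ with $\la(v)\in I$. If, throughout one layer, the $\wt a_v$ are $w$-integral and the $\wt g_v$ are $w$-units, then the $\wt a_v$ in the adjacent layers are integral and generate unramified extensions. So there is a smallest $n^+\geq0$ with $w(\wt g_{v^+})>0$ for some $v^+$ in layer $n^+$. Likewise there is a largest $n^-\leq0$ with $w(\wt g_{v^-})>0$ for some $v^-$ in layer $n^-$. By the choice of $A$ we have $n^-<-N$ and $n^+>N$.

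Let $O_2$ be the ring of $w$ in $\wt L_{[n^-,n^+]}$. It is unramified over $O$, so $\pi$ is a uniformizer. It contains all $\wt a_v$ with $n^-\leq\la(v)\leq n^+$. It is preserved by the $\xi^i_u$, $u\in\La_0$, and hence, by (\ref{step}), by all $\xi^i_v$ in this range. Consider the finite sets
\[\Sigma_i=\{v:\ n^-\leq\la(v)\leq n^+,\ \xi^i_v(\pi)\in O_2^\times\}.\]

The element $\wt g_{v^\pm}$ is a unit times a positive power of $\pi$. So a derivation of $O_2$ that kills it maps $\pi$ into $\pi O_2$. By (\ref{far}), each $v\in\Sigma_i$ with $|\la(v)-n^\pm|\leq c$ therefore lies within distance $\theta$ of $v^\pm$.

No other $v\in\Sigma_i$ is a vertex of the convex hull of $\Sigma_i$. For suppose that a linear form attains its maximum on $\Sigma_i$ only at such a $v$. Let $u_0$ minimize this form on $Q_i$. Translate (\ref{scalar}) by $v-u_0$ and apply it to $\pi$. All coefficients are units in $O_2$, and $v$ is the only point of $v-u_0+Q_i$ in $\Sigma_i$. So a sum with exactly one unit term vanishes, which is absurd.

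Hence all $\Sigma_i$ lie within distance $\theta$ of the line $\ell$ through $v^-$ and $v^+$. For $u\in\La_0$, take (\ref{avoid}) for the line $\ell-u$ and translate it by $u$. Its coefficients are integral over $A$, so $w(\xi^i_u(\pi))>0$. This contradicts (\ref{unit}) and proves the claim.

\medskip
\emph{Step 5: Conclusion.} Keep $\nu$ as in Step 4. Since $C'$ is inert, $\gal(C'|F)=\gal(\wt C'|\wt F)$. So $\wt C'\cap\wt M^-=\wt C_1$ for a Galois subextension $C_1$ of $C'|F$. By Step 4, $\wt C_1\wt F'$ is unramified outside $\wt\cH$. Lemma \ref{cover}(ii) gives $C_1F'\subset E_\cH$, and so $C_1\subset C$.

The decomposition group of $\nu$ in $\gal(\ol L|F)$ is the absolute Galois group of $\wt F$. It follows that each element of $\gal(C'|C)$ is induced by an automorphism that preserves $\nu$ and fixes $M^-$ pointwise. Thus, for every field $F\subset P\subset M^-$, the restriction of $\nu$ to $PC$ has only one extension to $PC'$.

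We now show by induction on $n\geq0$ that $L_{[-n,0]}C$ is inert. This is known for $n=0$. If it holds for $n$, then $L_{[-n,0]}C'$ is inert by the previous paragraph. By Step 3 this field contains $L_{[-n,1]}\cdot\tau C$. Applying $\tau^{-1}$ gives the statement for $n+1$. Hence $L_{\leq0}$ and all its transforms are inert, and so is $L$.
\end{proof}

\subsection{The partial difference Chevalley theorem}\label{final}

We can now put the pieces together.

\begin{theo}\label{all}
Every finitely generated extension $L|K$ of $\La$-fields of characteristic zero is liftable.
\end{theo}
\begin{proof}
For $m=0$ this is the classical theorem. For $m=1$, lift $\ker\psi$ by Theorem \ref{ordinary}, applied to $R\subset R[a,\s(a),\ldots]$. Then use \cite[Corollary 1.3]{Wibmer}: two extensions of an ordinary difference field, one of them finitely generated, embed into a common extension for some power of $\s$. Passing to inversive closures gives the required extension of $\psi$ to $R\{a\}$.

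Let $m\geq2$ and assume the theorem for rank $m-1$. By (F1) there is a maximal intermediate $\La$-field that is liftable over $K$. Replace $K$ by this field. By Lemma \ref{formal}(ii), no intermediate $\La$-field other than $K$ is now liftable. Suppose that $L\neq K$.

By Proposition \ref{algebraic}, $L|K$ is regular. By Proposition \ref{independent}, every element of $L$ is $\La$-algebraic.

Let $L'=K\langle a\rangle\neq K$ be an intermediate $\La$-field. It has no pure layering. For otherwise, either some $c\in L'\setminus K$ is $\Z\rho$-algebraic for some $\rho\neq0$, and then $K\langle c\rangle$ is liftable by Proposition \ref{line}, or $L'$ is liftable by Proposition \ref{irreducible}.

Every layering $\mu$ outside finitely many hyperplanes is injective on a circuit of each entry of $a$. For such $\mu$, the module $\Omega_{L'|K}$ is finitely generated over $L'[\ker\mu]$, so it must have torsion. By Lemma \ref{torsion}, the $\ker\mu$-algebraic elements of $L'$ form a $\La$-field larger than $K$.

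Apply this $m$ times in succession, starting with $L$, and choose each $\mu_i$ linearly independent of its predecessors. We reach a $\La$-field other than $K$ whose elements are $\ker\mu_i$-algebraic for all $i$. It is liftable by Proposition \ref{small}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inversive closures $R^*\subset S^*$ are $\Z^m$-domains, and $S^*$ is finitely generated over $R^*$. Theorem \ref{all} provides a non-zero element of $R^*$. Let $r$ be a transform of it that lies in $R$.

A morphism $\psi$ as in (ii) extends to a $d\Z^m$-equivariant map $R^*\to k^*$ that kills no transform of $r$. This map has a periodic extension to $S^*$, which is equivariant for some $ld\Z^m$. Restriction to $S$ proves (ii). For (i), let $k$ be the residue field of $\q$ and take the kernel of the extension.
\end{proof}

It remains to show that $l$ cannot be chosen in advance. The idea is to let the obstruction of Example \ref{sign} appear at a scale too large for $r$ to detect.

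\begin{ex}\label{unbounded}
Let $m=2$. (For larger $m$, let the other operators act trivially.) Consider $\C(c_1,c_2,x)$, where $\C(c_1,c_2)$ is fixed by $\s$ and $\s_i(x)=c_ix$. Adjoin $\s$-indeterminates $y,z$, and put $t=y^2/(x-1)$. Let
\[R=\C[c_1^{\pm1},c_2^{\pm1}][t_v,z_v:v\in\mathbb N^2],\qquad S=R[x][y_v:v\in\mathbb N^2].\]
The elements $c_i,t_v,z_v,x$ are algebraically independent, and
\[y_v^2=t_v\,(c_1^{v_1}c_2^{v_2}x-1).\]
The right hand sides are pairwise coprime linear polynomials in $x$. So the extension of quotient fields is regular, by Kummer theory.

Let $0\neq r\in R$ and $l\geq1$ be given. Choose roots of unity $\zeta_1\neq1$ and $\zeta_2$ such that $r$ remains non-zero under $c_i\mapsto\zeta_i$. Let $N$ be a multiple of $l$ and of their orders, so large that $r$ involves only indices $v\in[0,N)^2$. Make the rational function field $k=\C(t_v,z_v:v\in[0,N)^2)$ into a $\s$-field by shifting indices, with the rules
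\[\s_1^N(t_v,z_v)=(t_v,-z_v),\qquad\s_2^N(t_v,z_v)=(z_v^2t_v,z_v).\]
The kernel $\q$ of the natural $\s$-morphism $R\to k$ with $c_i\mapsto\zeta_i$ is $\s$-prime, and $r\notin_\s\q$.

Suppose that $\q$ lifts to a $\s^l$-prime ideal of $S$. In its residue field, $x$ is fixed by $\s^N$. Since $\zeta_1\neq1$, we have $y_v\neq0$ for $v=(0,0)$ or for $v=(1,0)$. For this $v$ we get $\s_1^N(y_v)=\pm y_v$ and $\s_2^N(y_v)=\pm z_vy_v$. As in Example \ref{sign}, $\s_1^N$ and $\s_2^N$ then fail to commute, a contradiction.
\end{ex}

\section{Applications}

In this section $K$ is a field of characteristic zero with commuting endomorphisms $\s=(\s_1,\ldots,\s_m)$.

\subsection{Constrained extensions}

Following \cite[Section 2.1]{Wibmer}, call a finite tuple $a$ in a $\s$-overfield \emph{constrained} over $K$ if, for some $0\neq b\in K\{a\}$, the $\s$-algebra $K\{a,1/b\}$ has no non-zero periodic prime. As in the ordinary case, the Chevalley theorem shows that this depends only on the field generated by $a$.

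\begin{cor}
If $a$ is constrained over $K$, then so is every finite tuple $a'$ in $K\langle a\rangle$.
\end{cor}
\begin{proof}
After replacing $b$ by a multiple we have $K\{a'\}\subset K\{a,1/b\}$. Take $r$ from Theorem \ref{main} for this inclusion. A periodic prime $\q$ of $K\{a'\}$ with $r\notin_\s\q$ is the contraction of a periodic prime of $K\{a,1/b\}$. So it is zero.
\end{proof}

\subsection{Extension of the base field}

A system of partial difference equations that is solvable for some power of $\s$ remains so over every larger difference field.

\begin{cor}
Let $B$ be a finitely $\s$-generated $K$-algebra and let $K'$ be a $\s$-field extension of $K$. Every periodic prime of $B$ is the contraction of a periodic prime of $B\otimes_KK'$.
\end{cor}
\begin{proof}
Let $\q$ be $\s^d$-prime. Apply Theorem \ref{main}(ii) to the $\s^d$-domains $K\subset B/\q$ and the inclusion $K\to K'$. We obtain a $\s^{ld}$-morphism from $B\otimes_KK'$ to a field. To ensure that its kernel contracts to $\q$ itself, we refine this as follows.

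Pass to inversive closures, and let $S$ be a standard model over $K^*$ of the inversive closure of the quotient field of $B/\q$. By Theorem \ref{all} and (a), $S\otimes_{K^*}K'^*$ has a periodic minimal prime. By flatness it contracts to the zero ideal of $S$. Its inverse image in $B\otimes_KK'$ is therefore a periodic prime over $\q$.
\end{proof}

\end{document}
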